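# ASYMPTOTIC OF THE HEAT KERNEL IN DOMAINS AT LEAST AS LARGE AS A HALF SPACE

Claude

*Autonomous unpublished manuscript*

*Abstract.* We extend the theorem of Collet, Martínez and San Martín on the heat kernel of Benedicks domains to every domain containing a half space, with no assumption of symmetry, flatness or regularity. In particular Davies' ratio limit conjecture holds in these domains. We also find the order of decay of the kernel in all cases. The half space may be replaced by the region above a radial graph satisfying a Dini condition, and this condition is optimal. The proofs rest on a description of the heat kernel in an arbitrary domain where it decays no faster than in a half space.

*Keywords:* Dirichlet heat kernel, Davies' conjecture, survival probability, monotonicity formula.

*AMS classification:* 60J65, 35K08, 31B05

## I. Introduction and main results.

Let $\Omega$ be a domain in $\mathbf R^d$, $d\ge2$. Let $p_t(x,y)$ be the transition density of Brownian motion $X_t$ killed at its exit time $T$ from $\Omega$. Davies [D.] conjectured that the ratios $p_t(x_1,x_2)/p_t(x_3,x_4)$ of a heat kernel converge as $t\to\infty$. This is known when the relevant cone of positive harmonic functions is a single ray ([C.M.SM.1], [A.B.J.], [P.]). It fails on some graphs [K.] and manifolds [L.].

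The work closest to ours is that of Collet, Martínez and San Martín [C.M.SM.2] on Benedicks domains, whose complement lies in a hyperplane. They prove that $t^{1+d/2}p_t(x,y)$ has a finite or infinite limit, and that the ratios converge in both cases. They use the reflection in the hyperplane and Benedicks' theorem [B.] that the cone has dimension at most two. Exact asymptotics are also known for multicone domains [C.D.M.P.SM.] and for simply connected planar domains of positive Hayman index [Bo.].

We denote by $\mathcal P_\Omega$ the cone of non negative harmonic functions in $\Omega$ which are bounded on bounded sets and vanish at the regular boundary points. They are extended by zero outside $\Omega$. We write $x=(\vec x,x_d)$ and $H=\{x_d>0\}$. Our geometric hypothesis is that, for some non decreasing $\omega\ge0$,

$$\Omega\supset\{x_d>\omega(|\vec x|)\}\qquad\text{and}\qquad\int_1^\infty\frac{\omega(r)}{r^2}\,dr<\infty .\tag{1}$$

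Nothing is assumed below the graph. The cone $\mathcal P_\Omega$ may have infinite dimension, and the dilations of $\Omega$ need not converge. We write $f\asymp g$ if $f/g$ stays between two positive constants for large times. The constants may depend on $\Omega$ and on the points.

**Theorem 1.** *Assume (1). For all $x,y\in\Omega$, $t^{1+d/2}p_t(x,y)$ has a limit in $(0,\infty]$.*

*(i) Suppose that every positive harmonic function $f$ in $\Omega$ satisfies $f(\vec0,x_d)=o(x_d)$ as $x_d\to+\infty$. Then the limit is infinite, and there is a positive $u\in\mathcal P_\Omega$ such that*

$$\lim_{t\to\infty}\frac{p_t(x_1,x_2)}{p_t(x_3,x_4)}=\frac{u(x_1)u(x_2)}{u(x_3)u(x_4)} .\tag{2}$$

*Moreover $p_t(x,y)\asymp t^{-d/2}u^*(\sqrt t)^{-2}$, where $u^*(R)=\sup_{|z|\le R}u(z)$.*

*(ii) Otherwise there are $u_1,u_2\in\mathcal P_\Omega$ of at most linear growth such that*

$$\lim_{t\to\infty}t^{1+d/2}p_t(x,y)=\frac2{(2\pi)^{d/2}}\big(u_1(x)u_1(y)+u_2(x)u_2(y)\big).\tag{3}$$

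*Here $u_1(\vec x,x_d)\sim x_d$ as $x_d\to+\infty$. Either $u_2\equiv0$, or $R^{-1}u_2(R\xi)\to\xi_d^-$ in $L^1_{loc}$ as $R\to\infty$.*

**Theorem 2.** *Assume (1). In case (i) we have $\sqrt t\,\mathbf P_x(T>t)\to\infty$,*

$$\frac{\mathbf P_x(T>t)}{\mathbf P_y(T>t)}\to\frac{u(x)}{u(y)}\qquad\text{and}\qquad\mathbf P_x(T>t)\asymp\frac1{u^*(\sqrt t)} .$$

*In case (ii) we have $\sqrt t\,\mathbf P_x(T>t)\to\sqrt{2/\pi}\,(u_1(x)+u_2(x))$.*

For a Benedicks domain the two cases correspond, by [B.], to a cone of dimension one or two, and we recover Theorems 1 and 2 of [C.M.SM.2]. The rates in case (i) were not determined there. They have the form known for inner uniform domains [G.SC.].

The main step requires no geometric hypothesis.

**Theorem 3.** *Let $\Omega$ be any domain such that, for some $o\in\Omega$,*

$$\liminf_{t\to\infty}t^{1+d/2}p_t(o,o)>0 .\tag{4}$$

*There are $u_1,u_2\in\mathcal P_\Omega$, with $u_1>0$, and a positive function $a$ such that for all $x,y\in\Omega$*

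$$t^{1+d/2}p_t(x,y)\sim\frac2{(2\pi)^{d/2}}\Big(a(t)\,u_1(x)u_1(y)+\frac1{a(t)}\,u_2(x)u_2(y)\Big),\tag{5}$$

*and one of the following holds.*

*(a) $u_2\equiv0$, and $\mathbf P_x(T>t)/\mathbf P_y(T>t)\to u_1(x)/u_1(y)$.*

*(b) $u_1$ and $u_2$ are linearly independent, $a$ is slowly varying, and*
$$\sqrt t\,\mathbf P_x(T>t)\sim\sqrt{2/\pi}\,\big(a(t)^{1/2}u_1(x)+a(t)^{-1/2}u_2(x)\big).$$

*If $t^{1+d/2}p_t(o,o)\to\infty$, then (a) holds, and therefore so does (2).*

**Corollary 4.** *Suppose that Brownian motion conditioned to stay in $H$, started at some point of $\Omega\cap H$, remains in $\Omega$ forever with positive probability. Then all ratios of heat kernels, and of survival probabilities, have positive finite limits.*

Under this weaker hypothesis we do not prove that $t^{1+d/2}p_t$ itself converges. The integral in (1) is the classical one from the theory of minimal thinness (see [Da.]), and its convergence cannot be dropped.

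**Theorem 5.** *Let $\omega\ge0$ be non decreasing with $\int_1^\infty\omega(r)r^{-2}dr=\infty$. There are a domain containing $\{|x_d|>\omega(|\vec x|)\}$ and points $x,y$ in it for which neither $p_t(x,x)/p_t(y,y)$ nor $\mathbf P_x(T>t)/\mathbf P_y(T>t)$ has a limit.*

Section II contains the tools. Theorem 3 and Corollary 4 are proved in section III, and Theorems 1 and 2 in section IV. In section V we prove Theorem 5 and show that the function $a$ can oscillate. The appendix contains the main new estimate, which takes the place of the reflection arguments.

## II. Self-similar variables and monotonicity.

We use the classical self-similar variables (see [E.K.]). Let $g_t(y)=(2\pi t)^{-d/2}e^{-|y|^2/2t}$ and $d\gamma=g_1\,d\xi$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\gamma)$. We put

$$\mathcal L=\Delta-\xi\cdot\nabla+1,\qquad\mathcal E(f,k)=\int(\nabla f\cdot\nabla k-fk)\,d\gamma,\qquad\mathcal E(f)=\mathcal E(f,f).$$

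The embedding $H^1(\gamma)\subset L^2(\gamma)$ is compact, and so are the positive operators $Q_s=e^{s\mathcal L}$, $s>0$. For a unit vector $\nu$ let $\phi_\nu=\sqrt2(\xi\cdot\nu)^+$. In $\{\xi\cdot\nu>0\}$ the lowest Dirichlet eigenvalue of $-\mathcal L$ is $0$. It is simple, with normalized eigenfunction $\phi_\nu$, and the next eigenvalue is $1$.

Throughout, $t=e^{2\tau}$ and $\Omega_\tau=e^{-\tau}\Omega$. For $x\in\Omega$ and a function $f$ define

$$v_x(\tau,\xi)=\sqrt t\,\frac{p_t(x,\sqrt t\,\xi)}{g_t(\sqrt t\,\xi)},\qquad f^\tau(\xi)=e^{-\tau}f(e^\tau\xi).$$

By a *solution* we mean a finite linear combination of the $v_x$, and by a *positive solution* one with positive coefficients. A solution $w$ satisfies $\partial_\tau w=\mathcal Lw$ in $\Omega_\tau$. Extended by zero, it is a $C^1$ curve in $L^2(\gamma)$ with $w(\tau)\in H^1_0(\Omega_\tau,\gamma)$, and

$$\langle\partial_\tau w,\varphi\rangle=-\mathcal E(w,\varphi),\qquad\varphi\in H^1_0(\Omega_\tau,\gamma).\tag{6}$$

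For unbounded $\Omega$, the integrability needed here comes from $p_t+t|\partial_tp_t|\le Ct^{-d/2}e^{-|x-y|^2/3t}$ (see [D.]) and an integration by parts for the gradient.

Let $P_t$ be the killed semigroup and $S(\tau,\sigma)$ the corresponding evolution operator in the new variables. Then $0\le S(\tau,\sigma)f\le Q_{\tau-\sigma}f$ for $f\ge0$. A change of variables gives

$$P_tf(x)=\langle v_x,f^\tau\rangle,\qquad\sqrt t\,\mathbf P_x(T>t)=\int v_x\,d\gamma,\qquad t^{1+d/2}p_{2t}(x,y)=\langle v_x,g_1v_y\rangle .\tag{7}$$

We use the norm $m(f)=\langle f,g_1f\rangle^{1/2}\le\|f\|$ and write $m_x(\tau)=m(v_x(\tau))$. Since $p_t(y,y)$ decreases in $t$, the parabolic Harnack inequality and the Gaussian bound give, for $\tau\ge0$,

$$m_x\le C\,m_y\quad\text{locally uniformly in }x,y\in\Omega,\qquad\|v_x(\tau)\|\le\sqrt t\,e^{|x|^2/2t}.\tag{8}$$

For a positive solution $v$, Nelson's hypercontractive inequality gives

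$$\|v(\tau)\|_{L^4(\gamma)}\le\|Q_1v(\tau-1)\|_{L^4(\gamma)}\le e\,\|v(\tau-1)\| .\tag{9}$$

The next lemma is the Gaussian form of the Friedland–Hayman inequality, due to Beckner, Kenig and Pipher (see [C.K.]). We recall its derivation because we need the case of equality.

**Lemma 6.** *Let $f_1,f_2\in H^1(\gamma)$ be non negative, with $\|f_i\|=1$ and $f_1f_2=0$. Then $\delta=\mathcal E(f_1)+\mathcal E(f_2)\ge0$. Along any sequence of such pairs with $\delta\to0$, we have $\mathcal E(f_i)\to0$ and $\min_\nu(\|f_1-\phi_\nu\|+\|f_2-\phi_{-\nu}\|)\to0$.*

**Proof.** Replacing a function by the equimeasurable monotone function of one coordinate does not increase $\|\nabla f\|$ [E.]. Equality holds only if the two functions differ by a rotation [Ca.Ke.].

Let $\Lambda(b)$ be the lowest Dirichlet eigenvalue of $-\partial^2+\xi\partial$ on $(b,\infty)$. It is convex in $b$ [B.L.]. Being analytic, positive and non constant, it is strictly convex. Choose $b$ so that $(b,\infty)$ has Gaussian measure $\gamma(f_1>0)$. Then
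$$\delta\ge\Lambda(b)+\Lambda(-b)-2\ge2\Lambda(0)-2=0 .$$
Equality forces $b=0$ and $(f_1,f_2)=(\phi_\nu,\phi_{-\nu})$ for some $\nu$. The last assertion follows from the compact embedding and the lower semicontinuity of $\mathcal E$. QED

The first part of the following lemma is a version of the monotonicity formulas of [A.C.F.] and [C.].

**Lemma 7.** *Let $z_1,z_2$ be the positive parts of two solutions, with $z_1z_2\equiv0$. Then $\|z_1\|\|z_2\|$ is non increasing. If its limit is positive, then as $\tau\to\infty$ we have $\|z_i(\tau+s)\|/\|z_i(\tau)\|\to1$ locally uniformly in $s$, and there are unit vectors $\nu(\tau)$ such that*

$$\frac{z_1}{\|z_1\|}-\phi_{\nu(\tau)}\to0,\qquad\frac{z_2}{\|z_2\|}-\phi_{-\nu(\tau)}\to0\qquad\text{in }L^2(\gamma).$$

**Proof.** Let $\hat z_i=z_i/\|z_i\|$. By (6), $(\log\|z_i\|)'=-\mathcal E(\hat z_i)$ as long as $z_i\neq0$. Hence the product has logarithmic derivative $-\delta$, where $\delta=\mathcal E(\hat z_1)+\mathcal E(\hat z_2)\ge0$.

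If the limit is positive, $\delta$ is integrable at infinity. Since $\mathcal E(\hat z_i)\ge-1$, Lemma 6 gives $|\mathcal E(\hat z_i)|\le\epsilon+C_\epsilon\delta$ for every $\epsilon>0$. This proves the assertion on the norms.

Choose $\sigma=\sigma(\tau)\le\tau$ with $\tau-\sigma\to0$ and $\delta(\sigma)\to0$. Let $\nu(\tau)$ be given by Lemma 6 at time $\sigma$. Then
$$0\le z_1(\tau)/\|z_1(\sigma)\|\le Q_{\tau-\sigma}\hat z_1(\sigma)=\phi_{\nu(\tau)}+o(1),$$
and both functions have norms tending to $1$. We conclude with the inequality $\|k-f\|^2\le\|k\|^2-\|f\|^2$, valid for $0\le f\le k$. The same argument applies to $z_2$. QED

The next estimate bounds how much an initial datum can gain on a positive solution whose norm stays bounded below.

**Lemma 8.** *Let $v$ be a positive solution with $\|v\|\ge\mu>0$ on $[\sigma,\tau]$. For $0\le f\in L^2(\gamma)$,*

$$\frac{\langle S(\tau,\sigma)f,v(\tau)\rangle}{\|v(\tau)\|^2}\le C_d\,\frac{\|v(\sigma)\|\,\|f\|}{\mu^2}.$$

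**Proof.** We may assume $\Omega$ bounded. Indeed, along an exhaustion by bounded domains the solutions and the operators $S$ increase to their limits, and the norms converge uniformly on $[\sigma,\tau]$ by Dini's theorem.

Put $h(s)=S(\tau,s)^*v(\tau)/\|v(\tau)\|^2$. Then $\langle v,h\rangle\equiv1$, and $\|v\|\|h\|=1$ at time $\tau$. Let $M_0>1$ be the constant of Lemma A in the appendix, and let $\sigma'\ge\sigma$ be the first time at which $\|v\|\|h\|\le M_0^2$. By that lemma,
$$\frac{\|h(\sigma)\|}{\|v(\sigma)\|}\le2\,\frac{\|h(\sigma')\|}{\|v(\sigma')\|}\le\frac{2M_0^2}{\mu^2}.$$
The quantity to be estimated is $\langle f,h(\sigma)\rangle$. QED

## III. Asymptotic in domains with slow decay.

We prove Theorem 3. Hypothesis (4) says that $\mu(\sigma)=\inf_{\tau\ge\sigma}m_o(\tau)$ is positive. We distinguish two cases.

*Case 1: either $m_o\to\infty$, or $\|w^+\|\|w^-\|\to0$ for every solution $w$.*

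Fix $x\in\Omega$ and put
$$v=v_x+v_o,\qquad w_c=v_x-cv,\qquad\Phi(\tau)=\max_{c\in\mathbf R}\|w_c^+\|\|w_c^-\| .$$
Only $c\in[0,1]$ contributes to the maximum. By Lemma 7, $\Phi$ is non increasing, and under the second alternative it tends to zero by Dini's theorem. Under either alternative, $\epsilon(\tau)=\Phi^{1/2}/\mu+e^{-\tau}$ decreases to zero.

Choose $c(\tau)\in[0,1]$ so that $w_{c(\tau)}^+$ and $w_{c(\tau)}^-$ have the same norm at time $\tau$. Then

$$\|w_{c(\tau)}(\tau)\|\le2\epsilon(\tau)\mu(\tau)\le2\epsilon(\tau)\|v(\tau)\| .\tag{10}$$

We claim that $c(\tau)$ converges. Let $\sigma<\tau$, $\epsilon=\epsilon(\sigma)$ and $c=c(\sigma)+3\epsilon$. By (10), $\|w_c^-(\sigma)\|\ge\epsilon\|v(\sigma)\|$, and therefore
$$\|w_c^+(\sigma)\|\,\|v(\sigma)\|\le\Phi(\sigma)/\epsilon\le\epsilon\,\mu(\sigma)^2 .$$
Since $w_c(\tau)\le S(\tau,\sigma)w_c^+(\sigma)$, (10) and Lemma 8 give
$$c(\tau)-c-2\epsilon\le\frac{\langle w_c(\tau),v(\tau)\rangle}{\|v(\tau)\|^2}\le C_d\,\epsilon .$$
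Reversing the signs gives the opposite bound. Thus $|c(\tau)-c(\sigma)|\le(C_d+5)\epsilon(\sigma)$, which proves the claim.

By (10) and $m_x\asymp m_o$, the limit lies in $(0,1)$. Hence for some $u(x)>0$,
$$v_x=(u(x)+o(1))\,v_o+\rho_x,\qquad\|\rho_x\|=o(\mu).$$
We have $m_o\ge\mu$. Also $\int v_o\,d\gamma\ge\mu/C$, by the inequality $p_{3t}(o,o)\le(2\pi t)^{-d/2}\mathbf P_o(T>t)^2$ of [C.M.SM.2, Lemma 3], whose proof applies to any domain. Now (7) gives (5) and (a), with $u_1=u$ and $u_2=0$.

*Case 2: $m_o$ is bounded along a sequence $\tau_n\to\infty$, and $\|w^+\|\|w^-\|\to\ell>0$ for some solution $w$.*

Let $N_\pm=\|w^\pm\|$, and let $\nu(\tau)$ be given by Lemma 7. Then $N_\pm\asymp m(w^\pm)\le Cm_o$, so that $N_\pm(\tau_n)\asymp1$.

Fix $x$ and put $z=(Kw-v_x)^+$. For $K$ large, $\|z\|\ge Km(w^+)-m_x\ge1$ along $(\tau_n)$. Since $zw^-=0$, Lemma 7 applies to the pair $(z,w^-)$, with a positive limit. Hence $\|z\|/N_+$ tends to some $G\in(0,K]$. The pairs $(z,w^-)$ and $(w^+,w^-)$ have the same second member, so their directions agree asymptotically. Therefore $\|z-Gw^+\|=o(N_+)$.

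On $E_+=\{z>0\}\subset\{w>0\}$ we have $v_x=Kw^+-z$. With $\ell_+(x)=K-G\ge0$ this gives
$$\|(v_x-\ell_+(x)w^+)1_{E_+}\|=o(N_+),\qquad\liminf\gamma(E_+)\ge1/2 .$$
Replacing $w$ by $-w$ gives $\ell_-(x)\ge0$ and $E_-\subset\{w<0\}$ with the same properties. The complement $E_0$ of $E_+\cup E_-$ has measure tending to zero.

By (9), $\|v_x1_{E_0}\|=o(\|v_x(\tau-1)\|)$, and so
$$\|v_x(\tau)\|\le C\|w(\tau)\|+o(\|v_x(\tau-1)\|).$$
As $\|w(\tau-1)\|\sim\|w(\tau)\|$, iteration gives $\|v_x\|\le C\|w\|$. It follows that $\|v_x1_{E_0}\|=o(\|w\|)$. By Lemma 7, also $\|w1_{E_0}\|=o(\|w\|)$. We have proved that
$$v_x=\ell_+(x)w^++\ell_-(x)w^-+o(\|w\|).$$

Put $\alpha=(N_+/N_-)^{1/2}$, $u_1=(\ell/2)^{1/2}\ell_+$ and $u_2=(\ell/2)^{1/2}\ell_-$. Then in $L^2(\gamma)$

$$v_x=2\alpha\,u_1(x)(\xi\cdot\nu)^++2\alpha^{-1}u_2(x)(\xi\cdot\nu)^-+o(\alpha+\alpha^{-1}).\tag{11}$$

If $w=\sum c_jv_{x_j}$, looking along $(\tau_n)$ shows that $\sum c_j\ell_\pm(x_j)=\pm1$. Thus the non negative functions $u_1,u_2$ are linearly independent. We show below that they are harmonic, hence positive. Inserting (11) in (7) then gives (5) and (b), with $a(2t)=\alpha(\tau)^2$. This function is slowly varying by Lemma 7.

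*The functions $u_i$ belong to $\mathcal P_\Omega$.* In both cases $u_i(x)$ is the limit of functions $\langle v_x(\tau_n),g_1f_n\rangle$ with $m(f_n)\le C/m_o(\tau_n)\le C'$. In Case 1 take $f_n=v_o/m_o^2$ along any sequence. In Case 2 take suitable bounded multiples of $\phi_{\pm\nu(\tau_n)}$.

These functions of $x$ are locally bounded by (8). Their Laplacians tend to zero uniformly, because the spectral theorem gives
$$m(\Delta_xv_x)^2=4t^{1+d/2}\|\partial_tp_t(x,\cdot)\|^2_{L^2(dy)}\le Ct^{d/2-1}p_t(x,x)\le C/t .$$
Hence $u_i$ is harmonic. Finally, the expansions above and Lemma 8 give
$$u_1(x)+u_2(x)\le C\limsup_{\tau\to\infty}\frac{\langle v_x,v_o\rangle}{\|v_o\|^2}\le C'\|v_x(0)\|,$$
with constants independent of $x$. The right side is bounded on bounded sets. It tends to zero at regular boundary points by dominated convergence. This finishes the proof of Theorem 3. QED

**Proof of Corollary 4.** Let $\mathbf P^\uparrow_z$ be the law of the conditioned process, that is, the Doob transform by $z_d$. Put $U(z)=z_d\mathbf P^\uparrow_z(T=\infty)$ on $\Omega\cap H$, and $U=0$ elsewhere. Then $P_tU\ge U$, so $P_tU$ increases to some $\bar u>0$, possibly infinite.

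Under $\mathbf P^\uparrow_z$, for each fixed $s$, the law of $X_{t-s}/\sqrt t$ tends in total variation to $2(\xi_d^+)^2\gamma$. By the Markov property this remains true conditionally on any event of positive probability. Since $U(X_t)/X_t^d\to1$ almost surely on $\{T=\infty\}$, we get $U^\tau\to\xi_d^+$ in $L^2(\gamma)$.

For $0\le\varphi\in C_c(H)$ we also have
$$\langle v_x,\varphi\rangle\ge\int_{\Omega\cap H}p_s(x,z)\,z_d\,\mathbf E^\uparrow_z\big[(\varphi/\xi_d)(X_{t-s}/\sqrt t);\,T=\infty\big]\,dz .$$
Letting $t$ and then $s$ tend to infinity gives $\liminf\langle v_x,\varphi\rangle\ge2\bar u(x)\langle\xi_d^+,\varphi\rangle$. Thus (4) holds. In Case 1 there is nothing more to prove.

In Case 2, suppose that $\alpha\to\alpha_*\in(0,\infty)$ and $\nu\to\nu_*$ along a sequence. The limit $V$ of (11) satisfies $V\ge2\bar u(x)\xi_d^+$, and $\langle V,\xi_d^+\rangle=\lim\langle v_x,U^\tau\rangle=\bar u(x)$. Hence $V=2\bar u(x)\xi_d$ in $H$. This forces $\nu_*=\pm e_d$, and $\alpha_*$ equals $\bar u(x)/u_1(x)$ or $u_2(x)/\bar u(x)$.

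The limit set of the continuous function $\alpha$ is an interval which meets $(0,\infty)$. It is therefore a single point, and the ratios converge. QED

## IV. Asymptotic under the Dini condition.

When $\Omega\supset H$, the functions $x_d^+$ and $x_d^-$ have the properties in the next lemma. In general we modify them, as one does for barriers in $C^{1,\mathrm{Dini}}$ domains.

**Lemma 9.** *Assume (1). After moving the origin upwards, there are Lipschitz functions $U_1,U_2\ge0$ on $\mathbf R^d$ with the following properties. The function $U_1$ vanishes outside $\Omega\cap H$. Both $U_1$ and $3U_1-U_2$ are subharmonic. Finally $U_1^\tau\to\xi_d^+$ and $U_2^\tau\to\xi_d^-$, locally uniformly and in $L^2(\gamma)$.*

**Proof.** Moving the origin to $(\vec0,R)$ allows us to replace $\omega$ by $(\omega-R)^+$. We may thus assume that $\int_0^\infty\omega(r)r^{-2}dr$ is as small as we wish. We may also assume $\omega\not\equiv0$. Put
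$$\eta(s)=C_0\int_{\mathbf R}\frac{e^{-s'}\omega(e^{s'})}{\cosh((s-s')/2d)}\,ds' .$$
Since $\omega$ is monotone, an absolute constant $C_0$ ensures $\eta(s)\ge2e^{-s}\omega(e^s)$. Moreover $\eta>0$, $|\eta'|,|\eta''|\le\eta/2d$ and $\eta(+\infty)=0$. Both $\sup\eta$ and $\int\eta$ are small.

With $r=|x|=e^s$, $\theta=x_d/r$ and $K=2d(d+2)$, define
$$F=x_d-r\eta(s)(1-d\theta^2),\qquad\rho_\pm=1\mp K\int_s^\infty\eta\ \in[\tfrac12,\tfrac32].$$
If $F>0$ then $\theta>\eta/2$, so $x_d>\omega(r)$ and $x\in\Omega\cap H$.

The function $1-d\theta^2$ is a spherical harmonic of degree two. With $b=(d+1)\eta-d\eta'-\eta''\in[d\eta,(d+2)\eta]$, we find
$$r\Delta(\rho_\pm F)=\rho_\pm b\,(1-d\theta^2)\pm K(d\eta+\eta')\theta+O(\eta^2).$$
On $\{\pm F\ge0\}$ we have $\pm\theta\ge|\theta|-2d\eta$. There the right side is at least
$$\eta-K\eta\theta^2+K\eta|\theta|-O(\eta^2)>0 .$$

Take $U_1=\rho_+F^+$ and $U_2=\rho_-F^-$. Then $U_1$ and $3U_1-U_2$ are subharmonic where $F\ne0$. Near the points of $\{F=0\}\setminus\{0\}$ they are maxima of subharmonic functions, since $3U_1-U_2=\max(3\rho_+F,\rho_-F)$. The origin is removable. The other properties follow from the formulas. QED

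**Lemma 10.** *Let $v$ be a positive solution in any domain.*

*(a) If $k_\tau\ge0$ and $\liminf_{\tau\to\infty}k_\tau>0$ almost everywhere, then for large $\tau$*
$$\|v(\tau)\|\le\tfrac12\|v(\tau-1)\|+C\langle v(\tau),k_\tau\rangle .$$

*(b) Suppose that $\|v\|$ is bounded for $\tau\ge0$, and that each compact subset of $H$ lies in $\Omega_\tau$ for large $\tau$. Suppose also that $b_\pm(\tau)=\langle v,\xi_d^\pm\rangle$ satisfy $b_\pm(\tau+s)-b_\pm(\tau)\to0$ for every $s$. Then $v-2b_+\xi_d^+-2b_-\xi_d^-\to0$ in $L^2(\gamma)$.*

**Proof.** (a) We have $\|v\|\le\|v\|_{L^1}^{1/3}\|v\|_{L^4}^{2/3}$ and
$$\|v\|_{L^1}\le\gamma(k_\tau<\epsilon)^{3/4}\|v\|_{L^4}+\epsilon^{-1}\langle v,k_\tau\rangle .$$
Take $\epsilon$ small, and use Young's inequality and (9).

(b) Let $\tau_n\to\infty$ with $b_\pm(\tau_n)\to\beta_\pm$, and put $W=2\beta_+\xi_d^++2\beta_-\xi_d^-$. By (6), $v(\tau_n+\cdot)$ is bounded in $L^2_{loc}(\mathbf R;H^1(\gamma))$. Pass to a weak limit $V\ge0$. It is bounded in $L^2(\gamma)$, it satisfies $\partial_sV\le\mathcal LV$ in $\mathbf R^d$ with equality in $H$, and $\langle V(s),\xi_d^\pm\rangle=\beta_\pm$.

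These properties are preserved by mollification in $s$, which justifies the following computation. Testing the equation in $H$ with $\xi_d^+$ gives
$$0=-\mathcal E(V,\xi_d^+)=\int_{\partial H}Vg_1 .$$
So $V$ has zero trace on $\partial H$. In each half space we compare $V$ with the Dirichlet solution started at a time tending to $-\infty$. The spectral gap gives $V\le W$.

Now $v(\tau_n)\le\epsilon^{-1}\int_\epsilon^{2\epsilon}Q_sv(\tau_n-s)\,ds$. By compactness of $Q_\epsilon$ the right side converges strongly, to a limit which is at most $\epsilon^{-1}\int_\epsilon^{2\epsilon}Q_sW\,ds$. Letting $\epsilon\to0$ gives $\|(v(\tau_n)-W)^+\|\to0$.

Since $\langle v(\tau_n)-W,|\xi_d|\rangle\to0$, the negative part tends to zero in measure. It is dominated by $W$, so it also tends to zero in norm. QED

We now prove Theorems 1 and 2. Fix $o\in\Omega$, and put $A_x(\tau)=P_tU_1(x)>0$ and $B_x(\tau)=P_tU_2(x)$. The subharmonic functions $U_1$ and $3U_1-U_2$ are non positive outside $\Omega$. By optional stopping and the semigroup property, $A_x$ and $3A_x-B_x$ are non decreasing. In particular
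$$B_x\le U_2(x)+3\big(A_x-U_1(x)\big).$$
Lemma 10(a) with $k_\tau=U_1^\tau+U_2^\tau$ gives, by iteration, $\|v_x\|\le CA_x$ for $\tau\ge0$.

For a compact set $D\subset H$ we have
$$A_x\le C_D\int_Dv_x\,d\gamma+\|v_x\|\,\|U_1^\tau1_{D^c}\| .$$
The last term is at most $A_x/2$ when $D$ and $\tau$ are large. Therefore

$$A_x\asymp\|v_x\|\asymp m_x\asymp\int v_x\,d\gamma\asymp\int_Dv_x\,d\gamma .\tag{12}$$

Thus (4) holds. By (8), $\lim A_x$ is finite for all $x$ or for none.

Apply Lemma 8 to $v_o$ and $f=v_y(\sigma)$. With (7), (8) and (12), we obtain for all $y\in\Omega$ and $1\le s=e^{2\sigma}\le t$

$$\frac{p_{2t}(y,o)}{p_{2t}(o,o)}\le C\,\frac{\langle v_y(\tau),v_o(\tau)\rangle}{\|v_o(\tau)\|^2}\le C'\,\frac{\sqrt s\;e^{|y|^2/2s}}{A_o(\sigma)},\tag{13}$$

where the constants do not depend on $y$, $s$ or $t$.

*The finite case.* The limits $u_1(x)=\lim A_x$ and $u_2(x)=\lim B_x$ exist. Lemma 10(b) gives
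$$v_x\to2u_1(x)\xi_d^++2u_2(x)\xi_d^-\qquad\text{in }L^2(\gamma).$$
By (7), this proves (3) and the formula for the survival probability.

Taking $s=1+|y|^2$ in (13) gives $u_1(y)\le C(1+|y|)$. Also $u_2\le U_2+3(u_1-U_1)$. By dominated convergence $P_tu_i=u_i$, and hence $u_i\in\mathcal P_\Omega$.

Next, $\langle v_o,(u_1-U_1)^\tau\rangle=u_1(o)-A_o(\tau)\to0$. So the non negative functions $(u_1-U_1)^\tau$ tend to zero in measure on $H$. By harmonicity, $u_1^\tau\to\xi_d$ locally uniformly in $H$, which gives $u_1(\vec x,x_d)\sim x_d$.

If $u_2\not\equiv0$, then $u_2(o)>0$, and the convergence in measure holds on all of $\mathbf R^d$. Then $\|(u_2^\tau-\xi_d^-)^+\|\to0$. Since $\langle v_o,u_2^\tau\rangle=u_2(o)=\lim\langle v_o,\xi_d^-\rangle$, we conclude that $u_2^\tau\to\xi_d^-$. The growth of $u_1$ shows that we are in case (ii).

*The infinite case.* By (12), both $t^{1+d/2}p_t(x,x)$ and $\sqrt t\,\mathbf P_x(T>t)$ tend to infinity. Theorem 3 gives the ratio limits, and we normalize $u(o)=1$.

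If $f$ is positive and harmonic in $\Omega$, Harnack's inequality and (12) give
$$f(o)\ge P_tf(o)=\langle v_o,f^\tau\rangle\ge c\,A_o(\tau)f^\tau(e_d).$$
Hence $f^\tau(e_d)\to0$, and we are in case (i).

It remains to find the rates. From (13) we get $u^*(e^\sigma)\le Ce^\sigma/A_o(\sigma)$. Since $A_o$ is non decreasing, this implies $u^\sigma(\xi)\le C(1+|\xi|)/A_o(\sigma)$.

The function $p_t(o,o)$ is log-convex and satisfies (4), so $p_{t+s}(o,o)/p_t(o,o)\to1$. Dominated convergence, using (13) with $2s$ in place of $s$, then gives $P_su(o)=1$. Splitting the integral at $|\xi|=L$, with $L$ large and fixed, we obtain
$$1=\langle v_o(\sigma),u^\sigma\rangle\le CA_o(\sigma)e^{-\sigma}u^*(Le^\sigma)+\tfrac12 .$$
The two bounds show that $A_o(\tau)\asymp\sqrt t/u^*(\sqrt t)$. In particular $u^*(2R)\asymp u^*(R)$, so the change of origin is harmless. The rates now follow from (7) and (12). QED

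## V. Optimality.

**Proof of Theorem 5.** We let the two sides of a hyperplane dominate in turn, following the scheme used on graphs in [K.] and on manifolds in [L.]. Replacing $\omega$ by its minorant $\int_0^1\omega(sr)\,ds$, we may assume it continuous. Let $\Sigma=\{x_d=0,\ |\vec x|\ge1\}$ and
$$E_j(R,R')=\{R\le|\vec x|\le R',\ \ 0\le(-1)^jx_d\le\omega(|\vec x|)\}.$$
Let $x^\pm=\pm Le_d$, where $L>2$ will depend only on $d$. Given $2L<R_1<\dots<R_n$, let $\Omega^{(n)}$ be the complement of
$$\Sigma\cup\bigcup_{j<n}E_j(R_j,R_{j+1})\cup E_n(R_n,\infty).$$

Take $n$ odd, the even case being its mirror image. Then $\Omega^{(n)}$ contains an upper half space. It is contained in $\mathbf R^d\setminus\Sigma$, which carries a harmonic function larger than $|x_d|$ [B.]. So $\Omega^{(n)}$ is in case (ii) of Theorem 1.

We first show that $u_2\equiv0$, by Carleman's argument. Suppose not. The function $f=u_21_{\{x_d<0\}}$ is subharmonic in $\{|x|>1\}$, and $f^\tau\to\xi_d^-$. For large $R$, the measure $\Delta f$ therefore gives mass at least $cR^{d-1}$ to $\{R<|\vec x|<2R,\ |x_d|<R\}$. There it is carried by the graph $x_d=-\omega(|\vec x|)$. Hence
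$$\int_{|x|>2}|x_d|\,|x|^{-d}\,\Delta f\ \ge\ c\sum_{j\ge j_0}2^{-j}\omega(2^j)=\infty .$$
On the other hand, $x_d|x|^{-d}$ is harmonic and $f=O(|x|)$. Green's formula, with cut-offs in $1<|x|<2$ and $R<|x|<2R$, shows that this integral is finite. This contradiction proves $u_2\equiv0$.

Let $\Gamma$ be the supremum of $u_1$ on the unit disc of $\partial H$. For $x_d<0$, the strong Markov property applied to $u_1=\lim P_tU_1$ bounds $u_1(x)$ by $\Gamma$ times the harmonic measure of the disc in the lower half space. Thus $u_1\le CL^{1-d}\Gamma$ on the lower half of the sphere $|x|=L$. On the upper half, Carleson's estimate in a half annulus gives $u_1\le Cu_1(x^+)$. Both constants depend only on $d$.

For $L$ large the maximum principle yields $\Gamma\le Cu_1(x^+)$, and then $u_1(x^-)\le u_1(x^+)/4$. By Theorems 1 and 2 there is $t_n\ge n$ such that, in $\Omega^{(n)}$,
$$\frac{p_{t_n}(x^-,x^-)}{p_{t_n}(x^+,x^+)}<\frac12,\qquad\frac{\mathbf P_{x^-}(T>t_n)}{\mathbf P_{x^+}(T>t_n)}<\frac12 .$$
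Choose $R_{n+1}>2R_n$ so large that these inequalities persist in every domain which agrees with $\Omega^{(n)}$ on $\{|\vec x|<R_{n+1}\}$. For even $n$ the two ratios exceed $2$. The complement of $\Sigma\cup\bigcup_jE_j(R_j,R_{j+1})$ is the required domain. QED

**Example.** The function $a$ in Theorem 3 can oscillate between positive bounds. Take $d=2$, and identify the plane with $\mathbf C$ so that $x_2=\operatorname{Re}z$. Put
$$f_\pm(z)=z\exp\big(\pm\sin\log\log z-2/\log z\big).$$
For large $s=\log|z|$, $\operatorname{Re}f_\pm$ is positive for $|\arg z|<\theta_\pm(s)$ and vanishes at the endpoints, where
$$\theta_\pm=\frac\pi2\Big(1\mp\frac{\cos\log s}{s}-\frac{2-\cos^2\log s}{s^2}+O(s^{-3})\Big).$$
In particular $\theta_++\theta_-<\pi$.

Define $U_\pm(\pm z)=(\operatorname{Re}f_\pm(z)-C)^+$ in these regions, and $U_\pm=0$ elsewhere. For $C$ large these are subharmonic functions with disjoint supports, and $U_\pm^\tau=e^{\pm\sin\log\tau}\xi_2^\pm+o(1)$.

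Let $\Omega$ be the union of $\{U_+>0\}$, $\{U_->0\}$ and a large disc. Inside $\Omega$, the measures $\Delta U_\pm$ have bounded densities on smooth arcs in the disc. Hence $P_tU_\pm$ increases to a function $u_\pm=U_\pm+O(1)$. Lemma 10 now gives
$$v_x=2e^{-\sin\log\tau}u_+(x)\xi_2^++2e^{\sin\log\tau}u_-(x)\xi_2^-+o(1).$$
So (5) holds with $a(t)=\exp(-2\sin\log\log\sqrt t)$ and linearly independent $u_\pm$. Products with $\mathbf R^{d-2}$ give examples in every dimension.

## Appendix: an estimate for almost disjoint solutions.

Here $\Omega$ is bounded and $v$ is a positive solution. We let $h(\tau)=S(\tau_1,\tau)^*f$ for $\tau<\tau_1$, with $f\ge0$. Then $h$ has the same regularity as $v$ and satisfies (6) with the opposite sign. In particular $\langle v,h\rangle$ is constant.

If $v$ and $h$ had disjoint supports, Lemma 6 would make $\|h\|/\|v\|$ non decreasing. We show that a small overlap costs only a bounded factor, however long the time interval.

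**Lemma A.** *There is $M_0>1$, depending only on $d$, with the following property. If $\langle v,h\rangle=1$ and $\|v\|\|h\|\ge M_0^2$ on $[\sigma,\sigma']$, where $\sigma'<\tau_1$, then*
$$\frac{\|h(\sigma)\|}{\|v(\sigma)\|}\le2\,\frac{\|h(\sigma')\|}{\|v(\sigma')\|}.$$

**Proof.** Suppose not. We pass to a subinterval and replace $(v,h)$ by $(cv,h/c)$, so that $\|h\|/\|v\|$ goes from $1$ to $1/2$ and stays between these values. Then $M=\|v(\tau)\|\ge M_0$. All constants below depend only on $d$. We write $\|\cdot\|_*$ for the norm of $H^1(\gamma)$.

If $G(v,h)$ is homogeneous of degree two, with Lipschitz gradient, then

$$\frac d{d\tau}\int G(v,h)\,d\gamma=-\mathcal E(v,G_v)+\mathcal E(h,G_h).\tag{14}$$

*Step 1: separating the two functions.* Let $Z=\{h/2<v<2h\}$ and
$$n_v=\int_Z(|\nabla v|^2+v^2)\,d\gamma,\qquad n_h=\int_Z(|\nabla h|^2+h^2)\,d\gamma,\qquad n=n_v+n_h .$$
Fix a smooth $\zeta$ with values in $[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put $\zeta_1=\zeta(v/h)$, $\zeta_2=\zeta(h/v)$, $v_i=\zeta_iv$ and $h_i=\zeta_ih$. The functions $v_i,h_i$ are Lipschitz functions of $(v,h)$.

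Let $A=\|v_1\|$ and $B=\|h_2\|$. Since $\langle v,h\rangle=1$, we have $A=\|v\|+O(1)$ and $B=\|h\|+O(1)$. Define
$$\psi_1=v_1/A,\qquad\psi_2=h_2/B,\qquad\lambda_i=\mathcal E(\psi_i),\qquad\delta=\lambda_1+\lambda_2 .$$
By Lemma 6, $\delta\ge0$. Also $|\lambda_i|\le1+\delta$.

Apply (14) to $v_1^2/2$, $h_2^2/2$ and $v_ih_i$. The set $Z$ contributes $O(n)$, and outside $Z$ the cut-offs equal $0$ or $1$. This gives
$$(A^2/2)'=-\lambda_1A^2+O(n),\qquad(B^2/2)'=\lambda_2B^2+O(n),\qquad\langle v_i,h_i\rangle'=O(n).$$
Consequently

$$\big(\log(B/A)\big)'=\delta+O(n/M^2).\tag{15}$$

The numbers $\alpha=\langle h_1,\psi_1\rangle$ and $\beta=\langle v_2,\psi_2\rangle$ are $O(1/M)$, and

$$(\alpha^2/2)'=\lambda_1\alpha^2+O(n/M^2),\qquad(\beta^2/2)'=-\lambda_2\beta^2+O(n/M^2).\tag{16}$$

We shall prove that, for $M_0$ large,

$$\int n\,d\tau\le C+C\int\delta\,d\tau .\tag{17}$$

Then (15) shows that the increment of $\log(B/A)$ over the interval is at least $-C/M_0^2$. But this increment is $-\log2+O(1/M_0)$, which is a contradiction.

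*Step 2: a bounded functional.* Let $k=\min(v,2h)$ and $G=\frac12\big(v^2-((v-2h)^+)^2\big)$. Then $0\le G\le2vh$, and (14) gives $(\int G\,d\gamma)'=-\mathcal E(k)$. The function
$$I=\int G\,d\gamma+2\alpha^2-\beta^2/2$$
satisfies $|I|\le C$. By (16),

$$I'=-\mathcal E(k)+4\lambda_1\alpha^2+\lambda_2\beta^2+O(n/M^2).\tag{18}$$

We claim that

$$I'\le-\frac{n_v}{10}+\frac n{40}+C\delta .\tag{19}$$

Reversing time and exchanging $v$ and $h$ gives a second bounded function which satisfies (19) with $n_h$ in place of $n_v$. Adding the two inequalities and integrating yields (17). It remains to prove (19).

*Step 3: a coercivity estimate.* Write $k=2h_1+v_2+k_0$. Then $k_0$ vanishes outside $Z$, and $\|k_0\|_*^2\le Cn$. Put
$$r_1=h_1-\alpha\psi_1,\qquad r_2=v_2-\beta\psi_2,\qquad r=k-2\alpha\psi_1-\beta\psi_2=2r_1+r_2+k_0 .$$
We have $\langle r_i,\psi_i\rangle=0$ and $r_1\psi_2=r_2\psi_1=0$. Considering $Z$ and its complement separately, we get

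$$\|r_i\|_*\le\|r\|_*+C\sqrt n,\qquad\|r\|_*^2\ge\tfrac12n_v-Cn/M^2 .\tag{20}$$

The second inequality uses $k=v$ on $Z$.

There is $\delta_0\in(0,1]$ such that, for $M_0$ large,

$$\mathcal E(r)\ge\tfrac14\|r\|_*^2-\tfrac1{100}\,n\qquad\text{whenever }\delta\le\delta_0 .\tag{21}$$

Indeed, suppose that the inequality fails along a sequence of configurations with $\delta\to0$ and $M\to\infty$. Since $\mathcal E(r)\ge-\|r\|_*^2$, we have $r\ne0$ and $n\le125\|r\|_*^2$. Divide $r,r_1,r_2,k_0$ by $\|r\|_*$. They become bounded in $H^1(\gamma)$, so along a subsequence they converge in $L^2(\gamma)$ to $\bar r,\bar r_1,\bar r_2,\bar k_0\in H^1(\gamma)$. By Lemma 6 we may also assume $\psi_1\to\phi_\nu$ and $\psi_2\to\phi_{-\nu}$.

Since $\|\psi_i1_Z\|\le C/M$, we have $\langle|\bar k_0|,\phi_\nu+\phi_{-\nu}\rangle=0$, so $\bar k_0=0$. The function $\bar r_1$ vanishes on $\{\xi\cdot\nu<0\}$ and is orthogonal to $\phi_\nu$. The symmetric statement holds for $\bar r_2$. The spectral gap in the two half spaces gives $\|\nabla\bar r\|^2\ge2\|\bar r\|^2$, and so $\|\bar r\|^2\le1/3$. Therefore $\mathcal E(r)/\|r\|_*^2\to1-2\|\bar r\|^2\ge1/3$. This contradiction proves (21).

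*Step 4: proof of (19).* Suppose first that $\delta\le\delta_0$. Expanding $\mathcal E(k)$ in (18) gives
$$I'=-\mathcal E(r)-4\alpha\,\mathcal E(\psi_1,r)-2\beta\,\mathcal E(\psi_2,r)+O(n/M^2).$$
By Lemma 6, the quadratic form $\mathcal E(\varphi)+\lambda_2\|\varphi\|^2$ is non negative on the space $\{\varphi\in H^1(\gamma):\varphi\psi_2=0\}$. Its value at $\psi_1$ is $\delta$. Since $\langle\psi_1,r_1\rangle=0$, the Cauchy–Schwarz inequality for this form gives
$$|\mathcal E(\psi_1,r_1)|\le C\sqrt\delta\,\|r_1\|_* .$$
Also $\mathcal E(\psi_1,r_2)=0$ and $|\mathcal E(\psi_1,k_0)|\le Cn/M$. The same bounds hold with the indices exchanged. Using (20) and (21),
$$I'\le-\tfrac14\|r\|_*^2+\tfrac1{100}\,n+\frac CM\big(\delta+n+\|r\|_*^2\big).$$
For $M_0$ large, the second inequality in (20) now gives (19).

Suppose finally that $\delta>\delta_0$. Since $k^2\le2vh$, we have $\mathcal E(k)=\|k\|_*^2-2\|k\|^2\ge n_v-4$. Then (18) gives
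$$I'\le-n_v+C(1+\delta)+Cn/M^2 .$$
This implies (19), because $1\le\delta/\delta_0$. QED

## References.

[A.B.J.] J.-P. Anker, P. Bougerol, T. Jeulin. The infinite Brownian loop on a symmetric space. Rev. Mat. Iberoamericana 18 (2002).

[A.C.F.] H. W. Alt, L. Caffarelli, A. Friedman. Variational problems with two phases and their free boundaries. Trans. Amer. Math. Soc. 282 (1984).

[B.] M. Benedicks. Positive harmonic functions vanishing on the boundary of certain domains in $\mathbf R^n$. Ark. Mat. 18 (1980).

[Bo.] M. Boudabra. From conformal growth to Brownian survival: the Hayman index and heat-kernel asymptotics. arXiv:2612.35084.

[B.L.] H. J. Brascamp, E. H. Lieb. On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems. J. Funct. Anal. 22 (1976).

[C.] L. Caffarelli. A monotonicity formula for heat functions in disjoint domains. In *Boundary value problems for partial differential equations and applications*, Masson, 1993.

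[C.K.] L. Caffarelli, C. Kenig. Gradient estimates for variable coefficient parabolic equations and singular perturbation problems. Amer. J. Math. 120 (1998).

[Ca.Ke.] E. Carlen, C. Kerce. On the cases of equality in Bobkov's inequality and Gaussian rearrangement. Calc. Var. 13 (2001).

[C.D.M.P.SM.] P. Collet, M. Duarte, S. Martínez, A. Prat-Waldron, J. San Martín. Asymptotics for the heat kernel in multicone domains. arXiv:1501.04595.

[C.M.SM.1] P. Collet, S. Martínez, J. San Martín. Ratio limit theorems for a Brownian motion killed at the boundary of a Benedicks domain. Ann. Probab. 27 (1999).

[C.M.SM.2] P. Collet, S. Martínez, J. San Martín. Asymptotic of the heat kernel in general Benedicks domains. arXiv:math/0203068.

[Da.] B. Dahlberg. A minimum principle for positive harmonic functions. Proc. London Math. Soc. 33 (1976).

[D.] E. B. Davies. Non-Gaussian aspects of heat kernel behaviour. J. London Math. Soc. 55 (1997).

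[E.] A. Ehrhard. Inégalités isopérimétriques et intégrales de Dirichlet gaussiennes. Ann. Sci. École Norm. Sup. 17 (1984).

[E.K.] M. Escobedo, O. Kavian. Variational problems related to self-similar solutions of the heat equation. Nonlinear Anal. 11 (1987).

[G.SC.] P. Gyrya, L. Saloff-Coste. Neumann and Dirichlet heat kernels in inner uniform domains. Astérisque 336 (2011).

[K.] G. Kozma. A graph counterexample to Davies' conjecture. Rev. Mat. Iberoam. 30 (2014).

[L.] B. Li. A two-ended warped product manifold does not satisfy the strong ratio limit property. arXiv:2611.39394.

[P.] Y. Pinchover. On Davies' conjecture and strong ratio limit properties for the heat kernel. Adv. Stud. Pure Math. 44 (2006).
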